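\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title{Semiorders, maximal antichains and ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pouzet and Zaguia proved that every semiorder, finite or not, can be represented by intervals $[x,x+\alpha[$ of a totally ordered abelian group. They deduced this from the Scott--Suppes Theorem and the Compactness Theorem. We give a short direct proof which uses neither. The group is a lexicographic power of $\ZZ$, and an element is represented, essentially, by the list of its heights over all maximal antichains. For a finite semiorder, the average of these heights is a representation by unit intervals of the real line.
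\end{abstract}
\maketitle

\section{Introduction}

This note concerns the representation of semiorders by a constant threshold. Semiorders go back to Luce \cite{luce}. Scott and Suppes \cite{scottsuppes} showed that every finite semiorder carries a real function $u$ such that $x<y$ exactly when $u(y)-u(x)\geq 1$. This fails for infinite semiorders, and the cases in which the reals suffice have been much studied \cite{bp1,bp2,candeal,manders}. Pouzet and Zaguia \cite[Theorem 7]{pz} proved that no condition is needed if $\RR$ may be replaced by a totally ordered abelian group. Our purpose is to give a simpler proof of their theorem.

The proof in \cite{pz} takes the finite case from \cite{scottsuppes} and passes to the general case by the Compactness Theorem of first order logic. Several proofs of the finite case can be substituted in it. Some place or adjust the intervals one after another, as do Balof and Bogart \cite{balof} and Bogart and West \cite{bogartwest}. Others write a system of inequalities, exclude certain cycles, and then apply a solvability criterion, as do Scott \cite{scott} and Isaak \cite{isaak}. Here we write down the representation, for all cardinalities at once. We need no preliminary interval representation, no auxiliary ordering of the elements, no induction on the poset and no solvability criterion. The argument rests on one lemma about the height of an element over a maximal antichain, and the proof of that lemma uses each of the two semiorder axioms once.

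The closest earlier construction that we know is due to Bouyssou and Pirlot \cite{bp1,bp2}. They also treat the components of the incomparability graph separately, and they cut each component into layers which are antichains. Layers of this kind occur as well in the theory of unit interval graphs, see \cite{lozin}. Integer functions with properties (a) and (b) of our Lemma \ref{lem:height} are those which define the $1$-weak orders of Trenk \cite{trenk}. A single partition into layers does not determine the order, and in \cite{bp1} the missing information is supplied by mirroring all elements into one layer and ordering their images. The point of this note, which we believe to be new, is that this second stage disappears if the partitions attached to \emph{all} maximal antichains are used together.

Section \ref{section:prerequisite} fixes the terminology. The results are stated in Section \ref{section:presentation}, where the routine implications are also checked. The heart of the proof is Section \ref{section:height}. Section \ref{section:reals} draws two consequences for real representations and is not needed for the main theorem.

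\section{Prerequisite}\label{section:prerequisite}

Our terminology is that of \cite{pz}. The facts in this section are standard; we prove them in order to be self-contained. We assume the axiom of choice.

\subsection{Posets, intervals and components}

Let $P=(X,\leq)$ be a poset. An \emph{embedding} of $P$ into a poset is a one-to-one map $f$ such that $x\leq y$ if and only if $f(x)\leq f(y)$. For $A\subseteq X$ we set $\down A:=\{x: x\leq a \text{ for some } a\in A\}$, and we define $\up A$ dually. An \emph{interval} of a chain $(C,\preceq)$ is a nonempty convex subset of $C$. Intervals are ordered by
\begin{equation}\label{equ:interval}
I<J \quad\text{if}\quad i\prec j \text{ for all } i\in I,\ j\in J.
\end{equation}

The \emph{incomparability graph} of $P$ has vertex set $X$, and its edges are the incomparable pairs. We call its connected components the \emph{components} of $P$, and we say that $P$ is \emph{inc-connected} if there is exactly one. The component of $x$ is denoted by $K(x)$. Elements of distinct components are comparable, so every nonempty antichain lies in a single component.

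\begin{lemma}\label{lem:components}
If $x<y$ and $K(x)\neq K(y)$, then every element of $K(x)$ is below every element of $K(y)$.
\end{lemma}
\begin{proof}
Let $y'$ be incomparable to $y$. Then $y'\in K(y)$, so $y'$ is comparable to $x$. As $y'<x$ would give $y'<y$, we have $x<y'$. Dually, $x$ may be replaced by any element incomparable to it. Now move along paths in the two components.
\end{proof}

\subsection{Semiorders}

We write $p\oplus q$ for the poset made of two disjoint chains, of $p$ and $q$ elements, with no comparability between them.

\begin{definition}
A poset is a \emph{semiorder} if neither $2\oplus 2$ nor $3\oplus 1$ embeds into it.
\end{definition}

Two finite chains are disjoint and have no comparability between them precisely when the least element of neither is less than or equal to the largest element of the other. Hence the two exclusions say that, for all elements involved,
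\begin{align}
x<a \text{ and } b<y \quad&\Longrightarrow\quad x<y \text{ or } b<a, \tag{S1}\label{S1}\\
v<w<y \quad&\Longrightarrow\quad x<y \text{ or } v<x. \tag{S2}\label{S2}
\end{align}
(The conclusions may be written with strict inequalities because equality in one alternative makes the other one true.) Subposets and duals of semiorders are semiorders.

\subsection{Ordered groups and threshold groups}

An \emph{ordered group} is a group with a partial order preserved by left and right translations. For a set $I$, we order the group $\ZZ^I$ of all maps from $I$ to $\ZZ$ \emph{lexicographically}: we fix a well-ordering of $I$, and a nonzero map is positive if its first nonzero value is. This makes $\ZZ^I$ a totally ordered abelian group, whose order $\preceq$ extends the coordinatewise order.

In a poset, write $x\leq_{pred}y$ if $\{z:z<x\}\subseteq\{z:z<y\}$, and $x\leq_{succ}y$ if $\{z:y<z\}\subseteq\{z:x<z\}$.

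\begin{definition}[\cite{pz}]
A \emph{threshold group} is an ordered group in which $\leq_{pred}$ and $\leq_{succ}$ are one and the same total order.
\end{definition}

Let $(G,+,\preceq)$ be a totally ordered abelian group and let $\alpha\succ 0$. Set
\[
x<_\alpha y \quad\text{if}\quad x+\alpha\preceq y.
\]
This relation is irreflexive, transitive and preserved by translations, so it defines an ordered group $G_\alpha$. In $G_\alpha$, the elements strictly below $x$ are the $z\preceq x-\alpha$, and those strictly above $x$ are the $z\succeq x+\alpha$. Thus $\leq_{pred}$ and $\leq_{succ}$ both equal $\preceq$, and $G_\alpha$ is a threshold group. The groups of this form are the \emph{abelian threshold groups with attained threshold}.

\section{Presentation of the main results}\label{section:presentation}

\subsection{Representation in ordered groups}

The theorem of Pouzet and Zaguia reads as follows.

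\begin{theorem}[{\cite[Theorem 7]{pz}}]\label{thm:main}
For a poset $P$, of any cardinality, the following are equivalent.
\begin{enumerate}[(i)]
\item $P$ is a semiorder.
\item $P$ is isomorphic to a set of intervals of a chain, ordered by \eqref{equ:interval}, none of which contains another.
\item There are a totally ordered abelian group $G$ and $\alpha\succ0$ in $G$ such that $P$ is isomorphic to a set of intervals $[x,x+\alpha[$ of $G$, ordered by \eqref{equ:interval}.
\item $P$ embeds into an abelian threshold group with attained threshold.
\item $P$ embeds into a threshold group.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication $(i)\Rightarrow(iv)$, which we prove in Section \ref{section:height}. The others are verifications, for which we claim no novelty.

\begin{proof}[Proof of the other implications]
$(iv)\Rightarrow(iii)$. The map $x\mapsto[x,x+\alpha[$ is one-to-one, and $[x,x+\alpha[\;<[y,y+\alpha[$ holds if and only if $x+\alpha\preceq y$.

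$(iii)\Rightarrow(ii)$. Let $x\prec y$. Of the two intervals $[x,x+\alpha[$ and $[y,y+\alpha[$, only the first contains $x$ and only the second contains $\max\{y,x+\alpha\}$.

$(ii)\Rightarrow(i)$. Suppose that $I<A$, $B<J$ and $B\not<A$. Then $a\preceq b$ for some $a\in A$ and $b\in B$, whence $I<J$. This is \eqref{S1}. Suppose that $V<W<J$, $V\not<I$ and $I\not<J$. Then $I$ has a point below all of $W$ and a point above all of $W$. So $I$ properly contains $W$, which is excluded. This is \eqref{S2}.

$(iv)\Rightarrow(v)$. We have seen that $G_\alpha$ is a threshold group.

$(v)\Rightarrow(i)$. It suffices to check \eqref{S1} and \eqref{S2} in a threshold group. In \eqref{S1}, either $a\leq_{pred}y$, and then $x<y$, or $y\leq_{pred}a$, and then $b<a$. In \eqref{S2}, either $x\leq_{succ}w$, and then $x<y$, or $w\leq_{pred}x$, and then $v<x$.
\end{proof}

\subsection{Heights and representation in the reals}

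Our construction uses the following notion.

\begin{definition}
Let $A$ be a maximal antichain of a nonempty poset $P=(X,\leq)$. The \emph{height over $A$} is the map $h_A:X\to\ZZ\cup\{-\infty,+\infty\}$ given by
\[
h_A(x):=
\begin{cases}
\phantom{-}\sup\{n:\text{ there is a chain } x_0<\dots<x_n=x \text{ with } x_0\in A\} & \text{if } x\in\up A,\\
-\sup\{n:\text{ there is a chain } x_0>\dots>x_n=x \text{ with } x_0\in A\} & \text{if } x\in\down A.
\end{cases}
\]
\end{definition}

Since $A$ is a maximal antichain, $\up A\cup\down A=X$ and $\up A\cap\down A=A$, and both formulas give $0$ on $A$. So $h_A$ is well defined. It is positive on $\up A\setminus A$ and negative on $\down A\setminus A$. Reversing the order changes $h_A$ into $-h_A$.

\begin{example}
Order $\RR$ by $<_1$. The height of $x$ over the maximal antichain $[t,t+1[$ is $\lfloor x-t\rfloor$. One such function only approximates the order. Together they determine it, since $x<_1y$ if and only if $\lfloor y-t\rfloor-\lfloor x-t\rfloor\geq1$ for every $t$. We shall see that the same happens in every inc-connected semiorder.
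\end{example}

For Theorem \ref{thm:main} we take the heights as coordinates. Averaging them instead gives the Scott--Suppes Theorem, with a formula.

\begin{corollary}\label{cor:finite}
Let $A_1,\dots,A_N$ be the maximal antichains of a finite nonempty semiorder, and let $u:=\frac1N(h_{A_1}+\dots+h_{A_N})$. Then, for all $x$ and $y$,
\begin{equation}\label{equ:real}
x<y \iff u(y)-u(x)\geq 1.
\end{equation}
\end{corollary}

Weighted averages give a criterion in the infinite case. For characterizations which do not assume connectedness, see \cite{bp1,bp2,candeal,manders}.

\begin{corollary}\label{cor:real}
An inc-connected semiorder has a real function $u$ satisfying \eqref{equ:real} if and only if it has a countable family of antichains such that every incomparable pair lies in one of them.
\end{corollary}

\section{Properties of the height and proof of Theorem \ref{thm:main}}\label{section:height}

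\subsection{The height in a semiorder}

\begin{lemma}\label{lem:height}
Let $A$ be a maximal antichain of a nonempty semiorder which is finite or inc-connected. Then $h:=h_A$ takes its values in $\ZZ$ and, for all $x$ and $y$:
\begin{enumerate}[(a)]
\item if $x<y$, then $h(y)-h(x)\geq 1$;
\item if $x\not<y$, then $h(y)-h(x)\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show, allowing infinite values of $h$, that
\begin{equation}\label{equ:gap}
\text{if } h(x)<n<h(y) \text{ for some } n\in\ZZ, \text{ then } x<y.
\end{equation}
If $n=0$, there are $a,b\in A$ with $x<a$ and $b<y$. As $b\not<a$, \eqref{S1} gives $x<y$. If $n>0$, there is a chain $y_0<\dots<y_n<y$ with $y_0\in A$. As $h(x)<n$, we have $y_{n-1}\not<x$, so \eqref{S2} applied to $y_{n-1}<y_n<y$ gives $x<y$. The case $n<0$ is dual.

By \eqref{equ:gap}, an element of finite height is comparable to every element of infinite height. The elements of $A$ have finite height, so in the inc-connected case all elements do. In the finite case this is clear. Now (b) is the contrapositive of \eqref{equ:gap}.

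For (a), let $x<y$. If $x\in\up A$, append $y$ to a longest chain from $A$ to $x$. The case $y\in\down A$ is dual. In the remaining case, $h(x)<0<h(y)$.
\end{proof}

\subsection{Proof of the implication $(i)\Rightarrow(iv)$ of Theorem \ref{thm:main}}

Let $P=(X,\leq)$ be a semiorder. Let $\mathcal A$ be the set of those $A\subseteq X$ which meet each component $K$ in a maximal antichain of $K$. By Zorn's Lemma, applied in each component, every antichain of $P$ is contained in a member of $\mathcal A$. In particular $\mathcal A\neq\varnothing$. For $A\in\mathcal A$ and $x\in X$, let $H_A(x)$ be the height of $x$ over $A\cap K(x)$ in the poset $K(x)$. By Lemma \ref{lem:height}, this is an integer.

Let $G:=\ZZ^X\times\ZZ^{\mathcal A}\times\ZZ^X$. Order each factor lexicographically, and compare two triples at the first entry where they differ. Then $G$ is a totally ordered abelian group. Writing $\chi(S)\in\ZZ^X$ for the characteristic function of $S\subseteq X$ and $\mathbf 1\in\ZZ^{\mathcal A}$ for the constant map $1$, set
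\[
\alpha:=(0,\mathbf 1,0)\succ 0,
\qquad
f(x):=\Bigl(\chi\bigl(\down K(x)\bigr),\ \bigl(H_A(x)\bigr)_{A\in\mathcal A},\ \chi\bigl(\down\{x\}\bigr)\Bigr).
\]
The last entry makes $f$ one-to-one. Let $x,y\in X$ and $d=(d_1,d_2,d_3):=f(y)-f(x)$. We show that $d\succ\alpha$ if $x<y$, and that $d\prec\alpha$ otherwise.

\smallskip
\noindent\textbf{Case 1.} $K(x)\neq K(y)$. If $x<y$, then $\down K(x)\subsetneq\down K(y)$ by Lemma \ref{lem:components}, so $d_1\succ0$ and $d\succ\alpha$. Otherwise $y<x$, so $d_1\prec0$ and $d\prec\alpha$.

\smallskip
\noindent\textbf{Case 2.} $K(x)=K(y)$ and $x<y$. Then $d_1=0$, $d_2\succeq\mathbf 1$ by Lemma \ref{lem:height}(a), and $d_3\succ0$. Hence $d\succ\alpha$.

\smallskip
\noindent\textbf{Case 3.} $K(x)=K(y)$ and $x\not<y$. Then $d_1=0$, and every coordinate of $d_2$ is at most $1$ by Lemma \ref{lem:height}(b). Moreover, some coordinate is at most $0$. Indeed, if $y<x$, they all are, by Lemma \ref{lem:height}(a). If not, the antichain $\{x,y\}$ lies in some $A\in\mathcal A$, and $H_A(x)=H_A(y)=0$. Hence $d_2\prec\mathbf 1$ and $d\prec\alpha$.

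\smallskip
Thus $f$ is an embedding of $P$ into $G_\alpha$. \hfill$\Box$

\begin{remark}
The difference $f(y)-f(x)$ never equals $\alpha$. So the closed intervals $[f(x),f(x)+\alpha]$ represent $P$ as well.
\end{remark}

\begin{remark}
Some form of choice is unavoidable in Theorem \ref{thm:main}: applied to an antichain, the theorem gives a total order on an arbitrary set. We have used the full axiom, whereas the Compactness Theorem needs only the ultrafilter lemma.
\end{remark}

\section{Proofs of Corollaries \ref{cor:finite} and \ref{cor:real}}\label{section:reals}

\subsection{Proof of Corollary \ref{cor:finite}}

By Lemma \ref{lem:height}, the differences $h_{A_i}(y)-h_{A_i}(x)$ are all at least $1$ if $x<y$, and all at most $1$ if $x\not<y$. In the latter case one of them is at most $0$: take any $A_i$ if $y<x$, and an $A_i$ containing $x$ and $y$ otherwise. So their average is at least $1$ exactly when $x<y$. \hfill$\Box$

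\subsection{Proof of Corollary \ref{cor:real}}

If $u$ satisfies \eqref{equ:real}, the sets $u^{-1}([q,q+1[)$, for $q\in\QQ$, are antichains. Two incomparable elements $x,y$ satisfy $|u(x)-u(y)|<1$, so they lie together in one of these sets.

Conversely, enlarge the given antichains to maximal ones and list them as $A_1,A_2,\dots$, with repetitions if necessary (if the family is empty, use any maximal antichain). Fix an element $x_0$ and set
\[
u(x):=\sum_{i\geq1}2^{-i}\bigl(h_{A_i}(x)-h_{A_i}(x_0)\bigr).
\]
By Lemma \ref{lem:height}(b), $|h_{A_i}(x)-h_{A_i}(x_0)|$ is at most the distance from $x_0$ to $x$ in the incomparability graph, so the series converges. Now $u(y)-u(x)$ is an average, with positive weights, of the differences $h_{A_i}(y)-h_{A_i}(x)$, and we conclude as in the proof of Corollary \ref{cor:finite}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{balof} B. Balof and K. P. Bogart, \emph{Simple inductive proofs of the Fishburn and Mirkin theorem and the Scott--Suppes theorem}, Order \textbf{20} (2003), 49--51.

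\bibitem{bogartwest} K. P. Bogart and D. B. West, \emph{A short proof that ``proper = unit''}, Discrete Math. \textbf{201} (1999), 21--23.

\bibitem{bp1} D. Bouyssou and M. Pirlot, \emph{Unit representation of semiorders I: Countable sets}, J. Math. Psych. \textbf{103} (2021), 102566.

\bibitem{bp2} D. Bouyssou and M. Pirlot, \emph{Unit representation of semiorders II: The general case}, J. Math. Psych. \textbf{103} (2021), 102568.

\bibitem{candeal} J. C. Candeal and E. Indur\'ain, \emph{Semiorders and thresholds of utility discrimination: solving the Scott--Suppes representability problem}, J. Math. Psych. \textbf{54} (2010), 485--490.

\bibitem{isaak} G. Isaak, \emph{Interval order representation via shortest paths}, in: The Mathematics of Preference, Choice and Order, Springer, Berlin, 2009, 303--311.

\bibitem{lozin} V. V. Lozin, \emph{Clique-width of unit interval graphs}, arXiv:0709.1935.

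\bibitem{luce} R. D. Luce, \emph{Semiorders and a theory of utility discrimination}, Econometrica \textbf{24} (1956), 178--191.

\bibitem{manders} K. L. Manders, \emph{On JND representations of semiorders}, J. Math. Psych. \textbf{24} (1981), 224--248.

\bibitem{pz} M. Pouzet and I. Zaguia, \emph{Interval orders, semiorders and ordered groups}, J. Math. Psych. \textbf{89} (2019), 51--66; arXiv:1706.03276. (Numbering refers to the arXiv version.)

\bibitem{scott} D. Scott, \emph{Measurement structures and linear inequalities}, J. Math. Psych. \textbf{1} (1964), 233--247.

\bibitem{scottsuppes} D. Scott and P. Suppes, \emph{Foundational aspects of theories of measurement}, J. Symbolic Logic \textbf{23} (1958), 113--128.

\bibitem{trenk} A. N. Trenk, \emph{On $k$-weak orders: recognition and a tolerance result}, Discrete Math. \textbf{181} (1998), 223--237.

\end{thebibliography}
\end{document}
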